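\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{V^{s,p}(\Omega\,|\,\R^d)}
\newcommand{\T}{\mathcal{T}^{s,p}(\Omega^c)}
\newcommand{\Lmu}{L^p(\Omega^c;\,\mu_s)}
\newcommand{\Tr}{\operatorname{Tr}_s}
\newcommand{\Ext}{\operatorname{Ext}_s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of robust nonlocal trace and extension theorems]
{A short proof of the robust nonlocal\\ trace and extension theorems}
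\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grube and Kassmann characterized the exterior values of functions with finite
fractional $p$-energy on a bounded Lipschitz domain, with constants that stay
bounded as the order $s$ tends to $1$. We give a short and self-contained proof
of their theorem, including the endpoint $p=1$. The trace estimate comes from
one chain of balls, and the extension is a single weighted mean. The proof uses
no interpolation, Bessel potentials, Hardy inequalities or Whitney
decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^d$ be a bounded open set. In the Dirichlet problem for the
fractional $p$-Laplacian,
\begin{equation}\label{eq:dirichlet}
 (-\Delta)^s_p u=f\quad\text{in }\Omega,\qquad
 u=g\quad\text{in }\Omega^c=\R^d\setminus\Omega,
\end{equation}
the datum $g$ lives on the whole complement of $\Omega$. Weak solutions are
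sought in the space $\V$, $0<s<1$, $1\le p<\infty$, of measurable functions
$u:\R^d\to\R$ for which
\[
 [u]_{\V}^p:=(1-s)\int_\Omega\int_{\R^d}
 \frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,\dd y\,\dd x
\]
is finite. Such functions belong to $L^p(\Omega)$, as one sees by fixing a point
$y$ for which the integral in $x$ converges. The norm is given by
$\|u\|_{\V}^p:=\|u\|_{L^p(\Omega)}^p+[u]_{\V}^p$.

A datum $g$ is thus admissible in \eqref{eq:dirichlet} exactly when it is the
restriction of an element of $\V$. Grube and Kassmann \cite{GK25} described these
restrictions by an explicit norm, with constants that do not degenerate as
$s\to1^-$. Their result is the nonlocal counterpart of Gagliardo's trace theorem
\cite{Gag57}. The purpose of this note is to prove it by a short elementary
argument.

\subsection*{Main results}
Write $d_x:=\dist(x,\partial\Omega)$ and
\begin{gather*}
 \mu_s(\dd y):=\1_{\Omega^c}(y)\,(1-s)\,d_y^{-s}(1+d_y)^{-d-s(p-1)}\,\dd y,\\
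 \rho(y,z):=|y-z|+d_y+d_z,\qquad \gamma:=d+s(p-2)>0.
\end{gather*}
The trace space $\T$ of \cite{GK25} consists of the measurable functions
$g:\Omega^c\to\R$ with $\|g\|_{\T}^p:=\|g\|_{\Lmu}^p+[g]_{\T}^p<\infty$, where
\[
 [g]_{\T}^p:=\int_{\Omega^c}\int_{\Omega^c}
 \frac{|g(y)-g(z)|^p}{(\rho(y,z)\wedge1)^{\gamma}}\,\mu_s(\dd y)\,\mu_s(\dd z).
\]
We put $\Tr u:=u|_{\Omega^c}$. The dimension $d\ge1$ is arbitrary, and Lipschitz
domains need not be connected. Numbered statements of \cite{GK25} are quoted
from its arXiv version.

\begin{theorem}[{\cite[Theorem 1.2]{GK25}}]\label{th:main}
Suppose that $\Omega\subset\R^d$ is a bounded Lipschitz domain,
$0<s_\star\le s<1$ and $1<p_\star\le p\le p^\star<\infty$. Then $\Tr$ is a
bounded linear map from $\V$ to $\T$, and it has a bounded linear right inverse
$\Ext:\T\to\V$. The norms of both maps are bounded in terms of $\Omega$,
$s_\star$, $p_\star$ and $p^\star$ alone.
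\end{theorem}

The endpoint case requires no additional argument.

\begin{theorem}[{\cite[Theorem 1.3]{GK25}}]\label{th:endpoint}
Suppose that $\Omega\subset\R^d$ is a bounded Lipschitz domain,
$0<s_\star\le s<1$ and $p=1$. Then $\Tr$ is a bounded linear map from
$V^{s,1}(\Omega\,|\,\R^d)$ to $L^1(\Omega^c;\,\mu_s)$, and there is a bounded
linear map $\Ext:\mathcal T^{s,1}(\Omega^c)\to V^{s,1}(\Omega\,|\,\R^d)$ with
$\Tr\Ext g=g$. The norms of both maps are bounded in terms of $\Omega$ and
$s_\star$, except that for $d=1$ the bound for $\Ext$ carries an additional
factor $(1-s)^{-1}$.
\end{theorem}

The proof rests on two facts, both uniform as $s\to1^-$. The measure $\mu_s$
gives mass comparable to $r^{d-s}$ to a small ball of radius $r$ centered on
$\partial\Omega$, and the fractional Poincar\'e inequality on a ball holds with
the factor $1-s$.

For the trace, we take a ball inside $\Omega$ and contract it step by step
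towards an exterior point $y$, stopping when its radius is about $d_y$. The
Poincar\'e inequality compares the means of $u$ over consecutive balls. The last
mean is compared with $u(y)$ directly, by the part of the energy that comes from
$\Omega\times\Omega^c$. This last step yields no factor $1-s$, but $\mu_s$
supplies one. The outcome is a pointwise inequality, Lemma~\ref{lem:chain}, and
both parts of the trace norm are estimated by integrating it.

For the extension, we average $g$ with respect to $\mu_s$ against the tent
function $(3d_x-|x-\cdot|)_+$. The estimates then follow from Jensen's inequality
and Tonelli's theorem.

\begin{remark}
The article \cite{GK25} goes on to study the limit of the trace norms as
$s\to1^-$ and the well-posedness of \eqref{eq:dirichlet}. These are separate
statements, which use the two theorems above, and we do not revisit them.
\end{remark}

\subsection*{Related results}
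Trace and extension theorems for $\V$ were obtained by Dyda and Kassmann
\cite{DK19} and, for $p=2$ and a wide class of L\'evy measures, by Bogdan,
Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR20}. Grube and Hensiek
\cite{GH24} used the measure $\mu_s$ to prove Theorem~\ref{th:main} for $p=2$ and
$C^{1,1}$-domains, with the Poisson integral as extension operator. More
recently, Foghem \cite{Fog26} studied the local limit of trace spaces for general
$p$-L\'evy kernels. There the trace space is defined as a space of restrictions,
and the reader is referred to \cite{GH24,GK25} for its explicit description in
the fractional case.

The only earlier proof of Theorems~\ref{th:main} and~\ref{th:endpoint} known to
us is the one in \cite{GK25}. Its trace part combines a uniform Sobolev extension
theorem, Bessel kernel estimates of Jonsson and Wallin \cite{JW84}, real
interpolation and reflected Whitney cubes. For $p=1$ it relies on the sharp
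fractional Hardy inequality in a half-space. Lemma~\ref{lem:chain} replaces all
of these tools. The extension part of \cite{GK25} follows \cite{JW84} and glues
weighted means by a partition of unity on Whitney cubes. We keep the idea of
\cite{GK25} to average with the weight $(1-s)d_y^{-s}$ at scale $d_x$, and also
the division of increments according to their length. However, we let the mean
depend continuously on $x$, as in Gagliardo's construction \cite{Gag57}, so that
no cubes occur. Our Lemma~\ref{lem:growth} and inequality \eqref{eq:sumJ} are
counterparts of \cite[Lemmas 4.1 and 4.4]{GK25}.

The ingredients of our trace argument are classical. Lemma~\ref{lem:poincare} is
due to Bourgain, Brezis and Mironescu \cite{BBM02}, see also Ponce \cite{Pon04},
and the device of halving increments in its proof goes back to \cite{BBM01}.
Summing Poincar\'e inequalities along a chain of balls is a standard method, see
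Haj{\l}asz and Koskela \cite{HK00}. Mengesha and Scott \cite{MS26} use such
chains for fractional Korn inequalities on Lipschitz domains. The closest local
analogue of our approach is the work of Mal\'y \cite{Mal17}, who derives from a
Poincar\'e inequality the trace theorem for John domains whose boundary carries a
regular measure of codimension $\theta$. Here $\mu_s$ acts as such a measure with
$\theta=s$, although it is spread over $\Omega^c$. All these references are given
for credit only, since every estimate we need is proved below.

\subsection*{Outline}
Section~\ref{sec:prelims} contains the growth estimate for $\mu_s$ and the
Poincar\'e inequality. Section~\ref{sec:trace} treats the trace and
Section~\ref{sec:extension} the extension. In each case we bound the $L^p$-norm
first and the seminorm second. The two theorems are deduced at the end of
Section~\ref{sec:extension}.

\section{Preliminaries}\label{sec:prelims}

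\subsection{Notation}
From now on $\Omega$ is a nonempty bounded Lipschitz domain, $s_\star\le s<1$ and
$1\le p\le p^\star$. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that
depends only on $d$, $\Omega$, $s_\star$ and $p^\star$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. For example,
\begin{equation}\label{eq:geometric}
 \sum_{j\ge0}2^{-ja}\lesssim\frac1a\qquad(0<a\le d+p^\star).
\end{equation}
Balls are open. For a ball $D$, we denote by $2D$ the concentric ball of twice
the radius and by $u_D=\fint_Du$ the Lebesgue mean of $u$. The density of $\mu_s$
is written $\mu_s(y)$. Since a segment from $\overline\Omega$ to $\Omega^c$ meets
$\partial\Omega$,
\begin{equation}\label{eq:across}
 \max\{d_x,d_y\}\le|x-y|\le d_y+\diam\Omega
 \qquad(x\in\overline\Omega,\ y\in\Omega^c).
\end{equation}

That $\Omega$ is a Lipschitz domain means that it is open and that there are
$R\in(0,1]$ and $L\ge0$ with the following property. For each
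$\xi\in\partial\Omega$ there are orthonormal coordinates $x=(x',x_d)$ with origin
$\xi$ and an $L$-Lipschitz function $\phi:\R^{d-1}\to\R$ such that
\[
 \Omega\cap B_{2R}(\xi)=\{h>0\}\cap B_{2R}(\xi),
 \qquad\text{where } h(x):=x_d-\phi(x').
\]
For $d=1$ the variable $x'$ is absent. The set $\partial\Omega$ has Lebesgue
measure zero, and we ignore it in integrals. Put $\Lambda:=1+L$. The function $h$
is $\Lambda$-Lipschitz, it satisfies $h(x+te_d)=h(x)+t$, and its zeros in
$B_{2R}(\xi)$ are exactly the points of $\partial\Omega$ in that ball. For
$x\in B_R(\xi)$, the closed ball of radius $d_x$ about $x$ lies in $B_{2R}(\xi)$.
Hence $d_x=\dist(x,\{h=0\})$, and therefore
\begin{equation}\label{eq:height}
 d_x\le|h(x)|\le\Lambda d_x\qquad(x\in B_R(\xi)).
\end{equation}

Finally, let $r_\star:=R/(9\Lambda)$. Fix $\xi_1,\dots,\xi_N\in\partial\Omega$
such that the balls $B_{r_\star/2}(\xi_i)$ cover $\partial\Omega$, and set
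$U:=\bigcup_iB_{r_\star}(\xi_i)$. Outside $U$ we have $d_y\ge r_\star/2$, so
\eqref{eq:across} gives
\begin{equation}\label{eq:tail}
 \mu_s(y)\le\frac{1-s}{d_y^{\,d+sp}}\lesssim\frac{1-s}{|x-y|^{d+sp}}
 \qquad(x\in\overline\Omega,\ y\in\Omega^c\setminus U).
\end{equation}

\subsection{Two robust estimates}

\begin{lemma}\label{lem:growth}
We have $\mu_s(\R^d)\lesssim1$ and
\begin{alignat}{2}
 \mu_s(B_r(x))&\lesssim r^{d-s}\qquad&&(x\in\R^d,\ r>d_x),\label{eq:upper}\\
 \mu_s(B_r(\xi))&\gtrsim r^{d-s}\qquad
   &&(\xi\in\partial\Omega,\ 0<r\le\diam\Omega).\label{eq:lower}
\end{alignat}
\end{lemma}

\begin{proof}
Fix $\xi\in\partial\Omega$ and let $Z_t:=\{x:|x'|<t,\ -t<h(x)<0\}$. Integrating
first in $x_d$, we find
\[
 \int_{Z_t}(1-s)|h(x)|^{-s}\,\dd x=c\,t^{d-1}\,t^{1-s}=c\,t^{d-s},
\]
where $c>0$ depends only on $d$. By \eqref{eq:height}, the density of $\mu_s$ on
$B_R(\xi)$ is comparable to $(1-s)|h|^{-s}\1_{\{h<0\}}$. Moreover,
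$Z_{r/(2\Lambda)}\subset B_r(\xi)\cap\{h<0\}\subset Z_{\Lambda r}$. Thus
$\mu_s(B_r(\xi))\asymp r^{d-s}$ for $r\le R$.

In particular $\mu_s(U)\lesssim1$, and \eqref{eq:tail} with $x=\xi_1$ gives
$\mu_s(\R^d\setminus U)\lesssim1$. For $r>R$ it follows that
$1\lesssim\mu_s(B_R(\xi))\le\mu_s(B_r(\xi))\lesssim1\lesssim r^{d-s}$. This
proves \eqref{eq:lower}, and also \eqref{eq:upper} for $x\in\partial\Omega$. For
general $x$ and $r>d_x$, use $B_r(x)\subset B_{2r}(\xi)$ with a boundary point
$\xi$ nearest to $x$.
\end{proof}

\begin{lemma}[Poincar\'e inequality, \cite{BBM02}]\label{lem:poincare}
For every ball $D$ of radius $r$ and every measurable $u:D\to\R$,
\[
 \fint_D\fint_D|u(x)-u(w)|^p\,\dd w\,\dd x\lesssim
 r^{sp-d}\,(1-s)\int_D\int_D\frac{|u(x)-u(w)|^p}{|x-w|^{d+sp}}\,\dd w\,\dd x .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the integral of $|u(x)-u(w)|^p$ over
$\{(x,w)\in D\times D:|x-w|<t\}$. The midpoint $m=(x+w)/2$ lies in $D$, and
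\[
 |u(x)-u(w)|^p\le2^{p-1}\big(|u(x)-u(m)|^p+|u(m)-u(w)|^p\big).
\]
Take $m$ as variable of integration, in place of $w$ in the first term and in
place of $x$ in the second. This gives $\Phi(2t)\le2^{d+p}\Phi(t)$. Since $\Phi$
is nondecreasing, iteration yields $\Phi(t)\ge(t/(4r))^{d+p}\,\Phi(2r)$ for
$0<t\le2r$. Therefore
\begin{align*}
 \int_D\int_D\frac{|u(x)-u(w)|^p}{|x-w|^{d+sp}}\,\dd w\,\dd x
 &=(d+sp)\int_0^\infty\frac{\Phi(t)}{t^{d+sp+1}}\,\dd t\\
 &\ge\frac{\Phi(2r)}{(4r)^{d+p}}\int_0^rt^{p(1-s)-1}\,\dd t
 =\frac{r^{-d-sp}\,\Phi(2r)}{4^{d+p}\,p\,(1-s)} .
\end{align*}
As $\Phi(2r)$ is the integral over all of $D\times D$, the claim follows.
\end{proof}

\section{Trace theorem}\label{sec:trace}

Throughout this section we fix $u\in\V$ and put $\beta:=s(p-1)/2$, so that
$\gamma=d-s+2\beta$. For $x\in\Omega$ and $y\in\Omega^c$ define
\begin{align*}
 G(x)&:=(1-s)\int_\Omega\frac{|u(x)-u(w)|^p}{|x-w|^{d+sp}}\,\dd w,\\
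 F(x,y)&:=d_x^{\,s-d}\,G(x)\,\1_{\{|x-y|<8\Lambda d_x\}}
   +d_y^{\,s}\,\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}} .
\end{align*}
By \eqref{eq:upper} we have $d_x^{\,s-d}\mu_s(B_{8\Lambda d_x}(x))\lesssim1$, and
by definition $d_y^{\,s}\mu_s(y)\le1-s$. So the two terms of $F$ are controlled
by the energy on $\Omega\times\Omega$ and on $\Omega\times\Omega^c$,
respectively:
\begin{equation}\label{eq:F}
 \int_{\Omega^c}\int_\Omega F(x,y)\,\dd x\,\mu_s(\dd y)\lesssim[u]_{\V}^p .
\end{equation}
The next lemma is the core of the proof. Note that the ball $D$ in it does not
depend on $y$.

\begin{lemma}\label{lem:chain}
Let $\xi\in\partial\Omega$ and $0<r\le r_\star$. There is a ball $D\subset\Omega$
of radius $r$ such that, for all $y\in B_r(\xi)\setminus\overline\Omega$,
\[
 |u(y)-u_D|^p\lesssim
 r^\beta\int_{\Omega\cap B_{8\Lambda r}(y)}|x-y|^\beta F(x,y)\,\dd x .
\]
\end{lemma}

\begin{proof}
In the coordinates attached to $\xi$, let $D:=B_r(\xi+5\Lambda re_d)$. Put
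$q:=1-1/(6\Lambda)$ and $r_j:=q^jr$. Since $0<d_y<r$, there is a largest $n\ge0$
with $r_n\ge d_y$, and $r_n\asymp d_y$. We contract $D$ towards $y$:
\[
 D_j:=y+q^j(D-y)\qquad(0\le j\le n).
\]
The ball $D_j$ has radius $r_j$ and center $c_j=y+q^j(\xi-y)+5\Lambda r_je_d$.
Since $|c_j-c_{j+1}|=(1-q)|c_j-y|\le r_j$, we have $D_{j+1}\subset2D_j$ for
$j<n$.

Let $x\in2D_j$. Then $|x-(y+5\Lambda r_je_d)|<3r_j$. Hence $|x-y|<8\Lambda r_j$
and $|x-\xi|<9\Lambda r\le R$. Moreover, by \eqref{eq:height},
\[
 h(x)\ge h(y)+5\Lambda r_j-3\Lambda r_j\ge2\Lambda r_j-\Lambda d_y\ge\Lambda r_j .
\]
Together with \eqref{eq:height} and \eqref{eq:across}, this shows that
\begin{equation}\label{eq:chain}
 2D_j\subset\Omega\qquad\text{and}\qquad
 r_j\le d_x\le|x-y|<8\Lambda r_j\quad\text{for }x\in2D_j .
\end{equation}
In particular $D=D_0\subset\Omega$, and the indicator function in $F(x,y)$ equals
$1$ for $x\in2D_j$. Since the radii decrease geometrically, \eqref{eq:chain} also
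gives $\sum_j\1_{2D_j}\lesssim1$.

Put $a_j:=|u_{D_j}-u_{D_{j+1}}|$ for $j<n$ and $a_n:=|u_{D_n}-u(y)|$. Jensen's
inequality, Lemma~\ref{lem:poincare} on $2D_j$ and \eqref{eq:chain} yield
\[
 a_j^p\lesssim r_j^{sp-d}\int_{2D_j}G(x)\,\dd x\quad(j<n),\qquad
 a_n^p\lesssim r_n^{sp}\int_{D_n}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,\dd x .
\]
Recall that $sp=2\beta+s$, that $d_x\asymp|x-y|\asymp r_j$ on $2D_j$, and that
$d_y\asymp r_n$. Thus, in both cases,
\[
 r_j^{-\beta}a_j^p\lesssim\int_{2D_j}|x-y|^\beta F(x,y)\,\dd x
 \qquad(0\le j\le n).
\]
By H\"older's inequality, which is not needed if $p=1$,
\[
 |u(y)-u_D|^p\le\Big(\sum_{j=0}^na_j\Big)^p
 \le\Big(\sum_{j=0}^nr_j^{s/2}\Big)^{p-1}\sum_{j=0}^nr_j^{-\beta}a_j^p .
\]
The first factor on the right is at most $(1-q^{s_\star/2})^{1-p}\,r^\beta$. The
balls $2D_j$ lie in $\Omega\cap B_{8\Lambda r}(y)$ and have bounded overlap, so
the lemma follows.
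\end{proof}

We apply the lemma first at the fixed scale $r_\star$ and then at the scale
$\rho(y,z)$.

\begin{proposition}\label{prop:traceLp}
For $1\le p\le p^\star$ we have $\|\Tr u\|_{\Lmu}^p\lesssim\|u\|_{\V}^p$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:chain} with $\xi=\xi_i$ and $r=r_\star$. Since
$|u_D|^p\le|D|^{-1}\|u\|_{L^p(\Omega)}^p$, we get
\[
 |u(y)|^p\lesssim\|u\|_{L^p(\Omega)}^p+\int_\Omega F(x,y)\,\dd x
 \qquad(y\in U\setminus\overline\Omega).
\]
For the remaining points, the triangle inequality averaged over $\Omega$ gives
\[
 |u(y)|^p\lesssim\|u\|_{L^p(\Omega)}^p+\int_\Omega|u(x)-u(y)|^p\,\dd x
 \qquad(y\in\Omega^c\setminus U).
\]
Integrate both inequalities with respect to $\mu_s$, and use
$\mu_s(\R^d)\lesssim1$ together with \eqref{eq:F} and \eqref{eq:tail},
respectively.
\end{proof}

\begin{proposition}\label{prop:tracesemi}
For $1<p\le p^\star$ we have $[\Tr u]_{\T}^p\lesssim(p-1)^{-1}\|u\|_{\V}^p$.
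\end{proposition}

\begin{proof}
The pairs with $\rho(y,z)>r_\star$ contribute at most a constant times
$\mu_s(\R^d)\|\Tr u\|_{\Lmu}^p$, which is covered by Lemma~\ref{lem:growth} and
Proposition~\ref{prop:traceLp}.

Let $y,z\notin\overline\Omega$, and let $\xi$ be a boundary point nearest to $y$.
Then
\begin{equation}\label{eq:sameball}
 y,z\in B_{\rho(y,z)}(\xi).
\end{equation}
If $\rho(y,z)\le r_\star$, then Lemma~\ref{lem:chain} with $r=\rho(y,z)$ compares
$u(y)$ and $u(z)$ with the same mean $u_D$. Hence
\[
 \frac{|u(y)-u(z)|^p}{\rho(y,z)^\gamma}\lesssim H(y,z)+H(z,y),
\]
where
\[
 H(y,z):=\rho(y,z)^{s-d-\beta}
 \int_\Omega\1_{\{|x-y|<8\Lambda\rho(y,z)\}}\,|x-y|^\beta F(x,y)\,\dd x .
\]
For fixed $y$ and $t>0$, we split the range of $\rho(y,\cdot)$ dyadically and
obtain from \eqref{eq:sameball}, \eqref{eq:upper} and \eqref{eq:geometric} that
\[
 \int_{\{\rho(y,\cdot)\ge t\}}\rho(y,z)^{s-d-\beta}\,\mu_s(\dd z)
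 \le\sum_{j\ge0}(2^jt)^{s-d-\beta}\,\mu_s\big(B_{2^{j+1}t}(\xi)\big)
 \lesssim\frac{t^{-\beta}}{\beta}.
\]
With $t=|x-y|/(8\Lambda)$, Tonelli's theorem now gives
\[
 \int_{\Omega^c}H(y,z)\,\mu_s(\dd z)\lesssim\frac1\beta\int_\Omega F(x,y)\,\dd x .
\]
It remains to integrate in $y$ and to use \eqref{eq:F} and
$\beta\ge s_\star(p-1)/2$.
\end{proof}

\section{Extension results}\label{sec:extension}

For $x\in\Omega$ let
\[
 \psi_x(y):=(3d_x-|x-y|)_+,\qquad m_x:=\int_{\Omega^c}\psi_x\,\dd\mu_s .
\]
If $\xi$ is a boundary point nearest to $x$, then $\psi_x\ge d_x$ on
$B_{d_x}(\xi)$. So \eqref{eq:lower} implies
\begin{equation}\label{eq:kernel}
 m_x\gtrsim d_x^{\,1+d-s},\qquad
 \frac{\psi_x}{m_x}\lesssim d_x^{\,s-d}\,\1_{B_{3d_x}(x)} .
\end{equation}
To each $x\in\R^d$ we attach a probability measure $P_x$ on $\Omega^c$, and we
define the extension of $g\in\Lmu\subset L^1(\Omega^c;\,\mu_s)$ as the
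corresponding mean:
\[
 P_x:=\begin{cases}m_x^{-1}\,\psi_x\,\mu_s,&x\in\Omega,\\
 \delta_x,&x\in\Omega^c,\end{cases}
 \qquad\qquad \Ext g(x):=\int_{\Omega^c}g\,\dd P_x .
\]
The map $\Ext$ is linear. The function $\Ext g$ is continuous in $\Omega$ and
equals $g$ on $\Omega^c$. For every $x\in\R^d$, the measure $P_x$ is concentrated
on $\{y:|x-y|\le3d_x\}$.

\begin{lemma}\label{lem:layer}
Let $f:\Omega^c\to[0,\infty]$ be measurable. Then
\begin{alignat}{2}
 \int_{\{x\in\Omega:\,d_x<r\}}\Big(\int f\,\dd P_x\Big)\dd x
 &\lesssim r^s\int f\,\dd\mu_s\qquad&&(r>0),\label{eq:layer1}\\
 (1-s)\int_{\{x\in\R^d:\,d_x<r\}}\Big(\int f\,\dd P_x\Big)\dd x
 &\lesssim r^s\int f\,\dd\mu_s\qquad&&(0<r\le3).\label{eq:layer2}
\end{alignat}
\end{lemma}

\begin{proof}
For $x\in\Omega$ with $d_x<r$, \eqref{eq:kernel} gives
$\psi_x(y)/m_x\lesssim|x-y|^{s-d}\1_{\{|x-y|<3r\}}$. The integral of the right
side in $x$ is $(3r)^s/s$ times a dimensional constant. This proves
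\eqref{eq:layer1}, and with it the part of \eqref{eq:layer2} where $x\in\Omega$.
For $x\notin\overline\Omega$ with $d_x<r\le3$, we have $\int f\,\dd P_x=f(x)$ and
$1-s\lesssim r^s\mu_s(x)$, which gives the other part.
\end{proof}

\begin{proposition}\label{prop:extLp}
For $1\le p\le p^\star$ and $g\in\Lmu$ we have
$\|\Ext g\|_{L^p(\Omega)}^p\lesssim\|g\|_{\Lmu}^p$.
\end{proposition}

\begin{proof}
Combine Jensen's inequality with \eqref{eq:layer1} for $f=|g|^p$ and
$r=\diam\Omega$.
\end{proof}

\begin{proposition}\label{prop:extsemi}
For $1\le p\le p^\star$ and $g\in\T$ we have
\[
 [\Ext g]_{\V}^p\lesssim\|g\|_{\Lmu}^p+\frac1\gamma\,[g]_{\T}^p .
\]
\end{proposition}

\begin{proof}
Write $v:=\Ext g$. For $r\in2^{\Z}$ put
\[
 f_r(y,z):=|g(y)-g(z)|^p\,\1_{\{\rho(y,z)<36r\}},\qquad
 J(r):=r^{-\gamma}\iint f_r(y,z)\,\mu_s(\dd y)\,\mu_s(\dd z).
\]
By \eqref{eq:geometric}, the sum of $r^{-\gamma}$ over all $r\in2^{\Z}$ with
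$36r>\rho(y,z)$ is at most a constant times $\gamma^{-1}\rho(y,z)^{-\gamma}$.
Hence
\begin{equation}\label{eq:sumJ}
 \sum_{r\in2^{\Z}}J(r)\lesssim\frac1\gamma\,[g]_{\T}^p .
\end{equation}
Let (I), (II) and (III) be the integrals of $(1-s)|v(x)-v(w)|^p|x-w|^{-d-sp}$
over the pairs $(x,w)\in\Omega\times\R^d$ with
\[
 |x-w|<d_x/2,\qquad d_x/2\le|x-w|<1,\qquad|x-w|\ge1,
\]
respectively. Then $[v]_{\V}^p\le(\mathrm I)+(\mathrm{II})+(\mathrm{III})$.

\smallskip
\emph{Estimate of} (I). Here $w\in\Omega$ and $d_x/2\le d_w\le3d_x/2$. Both
$\psi_x$ and $\psi_w$ vanish outside $B_{5d_x}(x)$, and
$|\psi_w-\psi_x|\le4|x-w|$. Since $\int(g-v(x))\,\psi_x\,\dd\mu_s=0$,
\[
 v(w)-v(x)=\frac1{m_w}\iint\big(g(z)-g(y)\big)\big(\psi_w(z)-\psi_x(z)\big)
 \,P_x(\dd y)\,\mu_s(\dd z).
\]
We insert \eqref{eq:kernel} and apply H\"older's inequality, noting that
$d_x^{\,s-d}\mu_s(B_{5d_x}(x))\lesssim1$ by \eqref{eq:upper}. This gives
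\[
 |v(x)-v(w)|^p\lesssim\frac{|x-w|^p}{d_x^{\,p}}\;d_x^{\,2(s-d)}
 \iint_{B_{5d_x}(x)^2}|g(y)-g(z)|^p\,\mu_s(\dd y)\,\mu_s(\dd z).
\]
Next, $(1-s)\int_{B_{d_x/2}(x)}|x-w|^{p-d-sp}\,\dd w\lesssim d_x^{\,p-sp}$ and
$2(s-d)-sp=-d-\gamma$. Thus
\[
 (\mathrm I)\lesssim\int_\Omega d_x^{\,-d-\gamma}
 \iint_{B_{5d_x}(x)^2}|g(y)-g(z)|^p\,\mu_s(\dd y)\,\mu_s(\dd z)\,\dd x .
\]
Consider the part of this integral where $r/2\le d_x<r$, with $r\in2^{\Z}$. There
$\rho(y,z)\le2|x-y|+2|x-z|<20r$ by \eqref{eq:across}. For fixed $y$, the point
$x$ ranges over a subset of $B_{5r}(y)$, whose volume is $\lesssim r^d$. So this
part is $\lesssim J(r)$, and \eqref{eq:sumJ} gives
$(\mathrm I)\lesssim\gamma^{-1}[g]_{\T}^p$.

\smallskip
\emph{Estimate of} (II). Consider the pairs with $r/2\le|x-w|<r$, where
$r\in2^{\Z}$ and $r\le1$. They satisfy $d_x<2r$ and $d_w<3r$. If $|x-y|\le3d_x$
and $|w-z|\le3d_w$, then $d_y\le4d_x$ and $d_z\le4d_w$, so that
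\[
 \rho(y,z)\le|x-w|+7d_x+7d_w<36r .
\]
By Jensen's inequality,
$|v(x)-v(w)|^p\le\iint f_r(y,z)\,P_w(\dd z)\,P_x(\dd y)$. Up to a constant, these
pairs therefore contribute at most
\[
 r^{-d-sp}\,(1-s)\int_{\{x\in\Omega:\,d_x<2r\}}\int_{\{w\in\R^d:\,d_w<3r\}}
 \iint f_r(y,z)\,P_w(\dd z)\,P_x(\dd y)\,\dd w\,\dd x .
\]
We apply \eqref{eq:layer2} in $w$ and \eqref{eq:layer1} in $x$. Each gives a
factor $r^s$, and $-d-sp+2s=-\gamma$. So the last expression is $\lesssim J(r)$,
and \eqref{eq:sumJ} gives $(\mathrm{II})\lesssim\gamma^{-1}[g]_{\T}^p$.

\smallskip
\emph{Estimate of} (III). We use $|v(x)-v(w)|^p\lesssim|v(x)|^p+|v(w)|^p$. Since
$\int_{|\zeta|\ge1}|\zeta|^{-d-sp}\,\dd\zeta\lesssim1$, the first term contributes
$\lesssim\|v\|_{L^p(\Omega)}^p$, and so does the second term for $w\in\Omega$.
For $w\notin\overline\Omega$ we have $v(w)=g(w)$ and $|x-w|\ge\max\{1,d_w\}$,
whence $(1-s)|x-w|^{-d-sp}\lesssim\mu_s(w)$. By Proposition~\ref{prop:extLp},
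\[
 (\mathrm{III})\lesssim\|v\|_{L^p(\Omega)}^p+|\Omega|\,\|g\|_{\Lmu}^p
 \lesssim\|g\|_{\Lmu}^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:endpoint}]
Both operators are linear, and $\Tr\Ext g=g$ by construction. If $p\ge p_\star>1$,
then $p-1\ge p_\star-1$ and $\gamma=d-s+s(p-1)\ge s_\star(p_\star-1)$. Hence
Propositions~\ref{prop:traceLp}, \ref{prop:tracesemi}, \ref{prop:extLp}
and~\ref{prop:extsemi} prove Theorem~\ref{th:main}. If $p=1$, then $\gamma=d-s$,
which is at least $1$ for $d\ge2$ and equals $1-s$ for $d=1$. Hence
Propositions~\ref{prop:traceLp}, \ref{prop:extLp} and~\ref{prop:extsemi} prove
Theorem~\ref{th:endpoint}.
\end{proof}

\begin{thebibliography}{BGPR20}

\bibitem[BBM01]{BBM01}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Another look at Sobolev spaces.
In \emph{Optimal control and partial differential equations}, pages 439--455.
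IOS, Amsterdam, 2001.

\bibitem[BBM02]{BBM02}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications.
\emph{J. Anal. Math.}, 87:77--101, 2002.

\bibitem[BGPR20]{BGPR20}
K.~Bogdan, T.~Grzywny, K.~Pietruska-Pa{\l}uba, and A.~Rutkowski.
Extension and trace for nonlocal operators.
\emph{J. Math. Pures Appl. (9)}, 137:33--69, 2020.

\bibitem[DK19]{DK19}
B.~Dyda and M.~Kassmann.
Function spaces and extension results for nonlocal Dirichlet problems.
\emph{J. Funct. Anal.}, 277(11):108134, 2019.

\bibitem[Fog26]{Fog26}
G.~Foghem.
Optimal stability of complement value problems for $p$-L\'evy operators.
arXiv:2605.13389, 2026.

\bibitem[Gag57]{Gag57}
E.~Gagliardo.
Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di
funzioni in $n$ variabili.
\emph{Rend. Sem. Mat. Univ. Padova}, 27:284--305, 1957.

\bibitem[GH24]{GH24}
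F.~Grube and T.~Hensiek.
Robust nonlocal trace spaces and Neumann problems.
\emph{Nonlinear Anal.}, 241:113481, 2024.

\bibitem[GK25]{GK25}
F.~Grube and M.~Kassmann.
Robust nonlocal trace and extension theorems.
\emph{Anal. PDE}, 18(10):2367--2414, 2025. arXiv:2305.05735.

\bibitem[HK00]{HK00}
P.~Haj{\l}asz and P.~Koskela.
Sobolev met Poincar\'e.
\emph{Mem. Amer. Math. Soc.}, 145(688), 2000.

\bibitem[JW84]{JW84}
A.~Jonsson and H.~Wallin.
Function spaces on subsets of $\R^n$.
\emph{Math. Rep.}, 2(1), 1984.

\bibitem[Mal17]{Mal17}
L.~Mal\'y.
Trace and extension theorems for Sobolev-type functions in metric spaces.
arXiv:1704.06344, 2017.

\bibitem[MS26]{MS26}
T.~Mengesha and J.~M. Scott.
Consistency in fractional Korn's inequalities on Lipschitz domains.
arXiv:2610.33325, 2026.

\bibitem[Pon04]{Pon04}
A.~C. Ponce.
An estimate in the spirit of Poincar\'e's inequality.
\emph{J. Eur. Math. Soc.}, 6(1):1--15, 2004.

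\end{thebibliography}

\end{document}
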